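# Absolute regularity of smooth causal time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonparametric theory for time series usually assumes a mixing condition, whereas nonlinear models usually come with bounds on physical dependence. We show that for smooth models the second property implies the first. A stationary causal function of i.i.d. innovations with finite Fisher information is β-mixing whenever it forgets its past exponentially fast, together with two derivatives, and depends nondegenerately on the current innovation. No invertibility, Markov structure or irreducibility is required. Mixing can be arbitrarily slow under these conditions. It is geometric for invertible models, and faster than any power for analytic models, invertible or not. The analytic result extends to locally stationary arrays on time windows of macroscopic length. On the whole time axis it can fail even for a linear Gaussian array.

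## 1. Introduction

Two notions of weak dependence dominate the asymptotic theory of nonlinear time series. Mixing conditions control all measurable functions of the past and the future. They underlie a large part of nonparametric theory, including the theory of locally stationary regression in Vogt [24]. Physical dependence, introduced by Wu [25], starts from a causal representation

$$
Y_t=G_t(\varepsilon_t,\varepsilon_{t-1},\ldots)\tag{1}
$$

with i.i.d. innovations, and measures the effect of replacing a remote innovation. It can often be read off from the model equation; see [26], and [27, 5] for locally stationary models.

Physical dependence alone does not imply mixing, as Andrews [1] showed for an AR(1) process with Bernoulli innovations. With continuous innovations, mixing has therefore been established one model class at a time. Gorodetskii [12] and Pham and Tran [22] treat linear processes. Markov chain methods cover models with an irreducible state process; see, for example, [20, 23]. Fryzlewicz and Subba Rao [9], Vogt [24] and Doukhan and Neumann [6] deal with ARCH, autoregressive and GARCH-type models, in which the conditional law of an observation given its past is explicit.

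The closest general result is due to Heinrichs [14], who bounds the β-mixing coefficients by physical dependence measures under additional regularity conditions on densities of the observed array. For a general model (1), however, the innovations cannot be recovered from past observations, and the joint densities of long stretches of data are not explicit. For the opposite question, whether an ergodic autoregression has small physical dependence, see [7].

We prove mixing from conditions on the map $G_t$ and the innovation density alone. Section 2 states the conditions. Section 3 shows that they imply β-mixing for every stationary model, and that they imply no rate. Section 4 gives rates for invertible and for analytic models. Section 5 turns to locally stationary arrays and the mixing assumptions of [24]. The proofs are in the Appendices.

## 2. Causal processes

### 2.1. The model

Let $\varepsilon_t$, $t\in\mathbb Z$, be i.i.d. with values in $\mathbb R^p$. Put $\xi_t=(\varepsilon_t,\varepsilon_{t-1},\ldots)$ and let $Y_t=G_t(\xi_t)\in\mathbb R^p$. We call the model *stationary* if $G_t=G$ for all $t$. The mixing coefficients are

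$$
\beta(k)=\sup_t\ \beta\bigl(\sigma(Y_s:s\le t),\ \sigma(Y_s:s\ge t+k)\bigr),
$$

where $\beta(\mathcal F,\mathcal F')=\mathbb E\sup_{E\in\mathcal F'}|\mathbb P(E\mid\mathcal F)-\mathbb P(E)|$. The process is β-mixing, or absolutely regular, if $\beta(k)\to0$. This implies strong mixing.

For $x=(x_0,x_1,\ldots)$, let $\partial_jG_t(x)$ be the $p\times p$ matrix of derivatives with respect to $x_j$. The Jacobian of the process is the block lower triangular random matrix

$$
J_{ts}=\partial_{t-s}G_t(\xi_t)\quad(s\le t),\qquad J_{ts}=0\quad(s>t).
$$

We write $|\cdot|$ for Euclidean and spectral norms and $\|\cdot\|_2$ for the $L^2(\mathbb P)$ norm. Finally, $\xi=\xi_0$, and $\xi^{(j)}$ is obtained from $\xi$ by replacing all innovations at lags greater than $j$ with independent copies.

### 2.2. Assumptions

**(A1)** The innovations have a weakly differentiable density $f$ with $\int|\nabla f|^2/f<\infty$.

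**(A2)** For every $n$ and almost every value of $(x_{n+1},x_{n+2},\ldots)$, the function $G_t$ is twice continuously differentiable in $(x_0,\ldots,x_n)$. There are $C,\gamma>0$ such that, for all $t$ and $0\le i\le j$,

$$
\|G_t(\xi)-G_t(\xi^{(j)})\|_2+\|\partial_iG_t(\xi)-\partial_iG_t(\xi^{(j)})\|_2+\|\partial_jG_t(\xi)\|_2+\|\partial_i\partial_jG_t(\xi)\|_2\le Ce^{-\gamma j}.
$$

**(A3)** The matrix $\partial_0G_t(\xi)$ is almost surely invertible, and $\mathbb E\log^+|\partial_0G_t(\xi)^{-1}|<\infty$.

Condition (A2) is the geometric moment contraction of [26] together with its analogue for derivatives. Condition (A3) is automatic when the current innovation enters additively. The following remarks explain why conditions of this kind are needed.

(i) Some continuity of the innovation law is necessary, by the example of Andrews [1].

(ii) Decay faster than every power cannot replace the exponential decay in (A2). The Gaussian linear process with transfer function $\exp\{-(1-z)^{-1/2}\}$ has coefficients with such decay, and its spectral density $\varphi$ has a zero of infinite order. By the Helson–Sarason theorem [15], strong mixing would require $|P|^2/\varphi$ to be integrable for some nonzero polynomial $P$.

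(iii) There cannot be more outputs than innovations. Take scalar normal innovations and $Y_t=(\varepsilon_t,\sum_{j\ge1}\varepsilon_{t-j}/j!)$. The variables $Y_t$, $t\ge1$, determine $t!\sum_{j\ge t}\varepsilon_{t-j}/j!$, which converges to $\varepsilon_0$. By induction they determine the whole past.

(iv) Additional innovations are harmless. If (A3) holds for a fixed square submatrix of $\partial_0G_t$, append the remaining coordinates of $\varepsilon_t$ to $Y_t$. This can only increase $\beta(k)$.

## 3. Mixing of stationary causal processes

Our main result is the following.

**Theorem 3.1.** *Every stationary model that satisfies (A1)–(A3) is β-mixing.*

For instance, suppose that the innovations satisfy (A1) and have finite variance, and that $a_j$ decays exponentially. Then

$$
Y_t=\varepsilon_t+m\Bigl(\sum_{j\ge1}a_j\varepsilon_{t-j}\Bigr)
$$

is β-mixing for every $m\in C^2$ with bounded first and second derivatives, however large the bounds are.

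As a second example, every scalar Gaussian Volterra process of finite order is β-mixing if its kernels decay exponentially in the largest lag. Indeed, unless the process is constant, a shift of time makes $\partial_0G$ a nonzero polynomial. Condition (A3) then follows from the Carbery–Wright inequality [4].

The idea of the proof is as follows. Replacing the innovations up to time $0$ changes $Y_t$ by an amount $r_t$ of order $e^{-\gamma t}$. We want to reproduce this change, for all $t\ge k$ at once, by a small displacement $v$ of the later innovations. To first order, we must solve $Jv=r$. Forward substitution explodes when the model is not invertible. For $Y_t=\varepsilon_t+2\varepsilon_{t-1}$ one would solve backward instead. In general, some random directions must be solved forward and others backward, and the multiplicative ergodic theorem supplies the splitting. Neutral directions do no harm, because the exponential decay of $r$ lets us split at a slightly negative growth rate that is not a Lyapunov exponent.

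The theorem gives no rate, and none can be given.

**Theorem 3.2.** *Let $r_k>0$ tend to zero. There is a stationary model with $p=2$ and normal innovations that satisfies (A1)–(A3) and has $\limsup_k\beta(k)/r_k=\infty$.*

## 4. Mixing rates

### 4.1. Invertible models

Let $J^{-1}$ be the lower triangular inverse of $J$ obtained by forward substitution. Its entries are the derivatives of the innovations with respect to the observations. For an autoregression $Y_t=m_t(Y_{t-1},Y_{t-2},\ldots)+\varepsilon_t$, its off-diagonal entries are the partial derivatives of $-m_t$.

**Theorem 4.1.** *Let (A1)–(A3) hold. Suppose that, for some $q\in(0,1]$ and $C,\lambda>0$,*

$$
\mathbb E|(J^{-1})_{st}|^q\le Ce^{-\lambda(s-t)}\qquad\text{for all }s\ge t .
$$

*Then $\beta(k)\le C'e^{-ck}$, where $C',c>0$ depend only on $p$ and the constants in (A1), (A2) and the last display.*

Stationarity is not assumed, so the bound applies uniformly to triangular arrays.

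### 4.2. Analytic models

Without invertibility, Theorem 3.2 shows that a rate requires a further assumption. Analyticity is enough. We strengthen (A1) as follows.

**(A1′)** Condition (A1) holds, $f$ is continuous, and $f(x)e^{|x|^2/2}$ is log-concave.

This covers standard normal innovations. Fix $\gamma,\omega>0$, and let $\mathcal A$ be the space of series

$$
G(x)=\sum_{n\ge0}\{b_nx_n+H_n(x_0,\ldots,x_n)\},\qquad
\|G\|_{\mathcal A}=\sup_n e^{\gamma n}\bigl(|b_n|+\sup|H_n|\bigr)<\infty .
$$

Here $b_n$ is a real matrix. The function $H_n$ is real for real arguments, and it is holomorphic and bounded on the set where all coordinates have imaginary parts in $(-2\omega,2\omega)$. We call $G$ *nondegenerate* if $\inf_x|\det\partial_0G(x)|>0$ over real $x$. An example is $G(x)=x_0+m(\sum_{j\ge1}a_j\tanh x_j)$, with any real entire function $m$ and exponentially decaying $a_j$.

**Theorem 4.2.** *Assume (A1′) and let $G\in\mathcal A$ be nondegenerate. There are $\delta,c,C>0$ such that every model with $\sup_t\|G_t-G\|_{\mathcal A}\le\delta$ satisfies*

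$$
\beta(k)\le C\exp\{-c(\log k)^2\}.\tag{2}
$$

*In particular, $\beta(k)$ decays faster than any power of $k$.*

The obstacle to a rate is that the forward and backward directions may occasionally be almost parallel. The ergodic theorem says that this is rare, but not how rare. We use its conclusion on one finite scale and improve it by induction over scales. Stationarity enters only on that first scale, which is why the result survives time-varying perturbations.

## 5. Locally stationary processes

Consider an array of the form used by Zhou and Wu [27],

$$
Y_{t,T}=G(t/T,\xi_t),\qquad t=1,\ldots,T.\tag{3}
$$

**Corollary 5.1.** *Assume (A1′). Let $u\mapsto G(u,\cdot)$ be a Lipschitz map from $[0,1]$ into the nondegenerate elements of $\mathcal A$. Then (3) is locally stationary in the sense of [24, Definition 2.1]. Moreover, there are $\delta,c,C>0$ such that, for every $T$, the restriction of (3) to any time interval of length at most $\delta T$ satisfies (2).*

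As $u$ ranges over an interval of length $\delta/2$, the kernel estimators of [24] eventually use only the data in one such window. Finitely many of these intervals cover $[0,1]$. Hence, if the regressors and errors are components of (3), or functions of finitely many of its lags, the mixing conditions (C3) and (K2) of [24] hold on each window with every polynomial exponent.

The restriction to windows cannot be removed.

**Theorem 5.2.** *There is a scalar array (3), linear in standard normal innovations, that satisfies the assumptions of Corollary 5.1 and is not strongly mixing.*

In this example the model passes from an invertible to a noninvertible regime. One innovation can then be computed both forward and backward in time, and the difference between the two results reveals the remote past.

## 6. Concluding remarks

For smooth and nondegenerate stationary models, absolute regularity is a consequence of exponentially fading memory. Invertibility matters only for the rate and, in time-varying models, for uniformity over long periods.

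Two questions remain open. We do not know whether (2) can be improved to a geometric bound. It would also be useful to replace the second moments in (A2) by moments of small order. This would include recursions that contract only on average, such as the general autoregressions of [24, Section 3].

## Appendix A

This Appendix contains the proofs of Theorems 3.1 and 4.1. The letters $c$ and $C$ denote positive constants that may change from line to line.

### Preliminaries

Fix $0<a<\gamma/4$ and $0<\eta\le a/4$. Put $b=a+2\eta$ and $\mu=\gamma/2$, and define

$$
A_{ts}=e^{a(t-s)}J_{ts}.
$$

A *column* is a sequence $g=(g_s)_{s\in\mathbb Z}$ of $p\times p$ matrices. The column $\mathbf e_t$ has the identity at position $t$ and zeros elsewhere. Set

$$
\|g\|_{t,\rho}=\sum_s e^{\rho|s-t|}|g_s| .
$$

For $1\le k\le n$, let $B=B_{k,n}$ be the matrix with blocks

$$
B_{ts}=e^{bt-as}J_{ts}=e^{2\eta t}A_{ts},\qquad k\le t\le n,\quad 1\le s\le n.
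$$

Write $\sigma(B)=\inf_{|w|=1}|B^\top w|$ and $c_0=(\eta/2)^{1/2}$.

The first lemma reduces mixing to a lower bound on $\sigma(B)$. Its proof is a Malliavin-type integration by parts. Compensating a change of initial condition through the noise is a familiar device in the study of Markov processes; see [13].

**Lemma A.1.** *Under (A1) and (A2),*

$$
\beta\bigl(\sigma(\xi_0),\sigma(Y_t:t\ge k)\bigr)\le\sup_{n\ge k}\mathbb P\{\sigma(B_{k,n})<c_0\}+Ce^{-(\gamma-b)k}.
$$

*Proof.* It suffices to bound the coefficient for $Y=(Y_k,\ldots,Y_n)$ uniformly in $n$. Let $Y'$ and $B'$ be obtained by replacing $\xi_0$ with an independent copy $\xi_0'$. Write $\mathbb E_0$ for expectation given $(\xi_0,\xi_0')$. By convexity of total variation, the coefficient is at most

$$
\tfrac12\,\mathbb E\sup_\phi|\mathbb E_0\phi(Y)-\mathbb E_0\phi(Y')|,\tag{4}
$$

where $\phi$ ranges over $C^1$ functions with $|\phi|\le1$ and bounded gradient.

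For $\theta\in[0,1]$, put $Y^\theta=Y+\theta(Y'-Y)$ and $B^\theta=B+\theta(B'-B)$. Let $r=(e^{bt}(Y_t'-Y_t))_{k\le t\le n}$, and let $D_s$ denote differentiation with respect to $\varepsilon_s$, $s\ge1$. With $\Delta_k=e^{-(\gamma-b)k}$, condition (A2) gives

$$
\|r\|_2+\|D_sr\|_2+\|B'-B\|_2\le C\Delta_k,\qquad \|D_sB\|_2+\|D_sB'\|_2\le Ce^{2\eta s}.\tag{5}
$$

For the last bound, note that the $(t,l)$ block of $D_sB$ vanishes unless $l,s\le t$. Its $L^2$ norm is then at most

$$
Ce^{bt-al-\gamma\max(t-l,\,t-s)}\le Ce^{2\eta s}e^{-(\gamma-b)\max(t-l,\,t-s)},
$$

which is summable over $(t,l)$.

Let $\psi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $0$ on $[0,c_0/2]$ and equal to $1$ on $[c_0,\infty)$. Put $\chi_\theta=\psi(\sigma(B^\theta))$. Where $\chi_\theta>0$, let $R=(B^\theta)^\top\{B^\theta(B^\theta)^\top\}^{-1}$ and define

$$
v_s=\chi_\theta\,e^{-as}(Rr)_s .
$$

Set $v=0$ elsewhere. Then $v$ is locally Lipschitz in $(\varepsilon_1,\ldots,\varepsilon_n)$. Since $B^\theta R=I$,

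$$
\sum_s(D_sY^\theta)v_s=\chi_\theta(Y'-Y).\tag{6}
$$

The function $\sigma$ is 1-Lipschitz. Where $\chi_\theta>0$, we also have $|R|\le C$ and $|D_sR|\le C|D_sB^\theta|$. Hence

$$
|v_s|\le Ce^{-as}|r|,\qquad |D_sv_s|\le Ce^{-as}\bigl\{|D_sr|+(|D_sB|+|D_sB'|)\,|r|\bigr\}.\tag{7}
$$

Using (6) and integrating by parts in each $\varepsilon_s$, we obtain for almost every $\theta$

$$
\frac{d}{d\theta}\mathbb E_0[\phi(Y^\theta)\chi_\theta]
=\mathbb E_0\Bigl[\phi(Y^\theta)\Bigl\{\partial_\theta\chi_\theta-\sum_s\Bigl(\operatorname{div}_sv_s+v_s\cdot\frac{\nabla f}{f}(\varepsilon_s)\Bigr)\Bigr\}\Bigr].
$$

All terms are integrable by (A1), (A2), (5) and (7), so the integration by parts is justified by a cutoff at infinity.

We have $|\partial_\theta\chi_\theta|\le C|B'-B|$. Together with (7), this bounds the expression in braces by a variable that depends on neither $\phi$ nor $\theta$. By (5) and the Cauchy–Schwarz inequality, that variable has mean at most

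$$
C\Delta_k\Bigl(1+\sum_{s\ge1}e^{-(a-2\eta)s}\Bigr)\le C\Delta_k .
$$

Finally, $\mathbb E(1-\chi_0)=\mathbb E(1-\chi_1)\le\mathbb P\{\sigma(B)<c_0\}$. Integrating over $\theta$ and inserting the result into (4) proves the lemma. ∎

The second lemma is deterministic. It obtains the lower bound from approximate inverses constructed separately at each time.

**Lemma A.2.** *Suppose that for every $t\ge k$ there is a column $g$, supported on $s\ge1$, with*

$$
\|g\|_{t,\eta}\le e^{\eta t},\qquad\|Ag-\mathbf e_t\|_{t,\eta}\le\tfrac12 .\tag{8}
$$

*Then $\sigma(B_{k,n})\ge c_0$ for all $n\ge k$.*

*Proof.* Given $w=(w_k,\ldots,w_n)$, put $y_t=e^{2\eta t}w_t$, extended by zero, and $y_*=\max_te^{-\eta t}|y_t|$. For $k\le t\le n$ and the corresponding column $g$,

$$
y_t^\top=\sum_{s=1}^n(B^\top w)_s^\top g_s-\sum_ly_l^\top(Ag-\mathbf e_t)_l .
$$

Since $|y_l|\le y_*e^{\eta t}e^{\eta|l-t|}$, condition (8) yields $e^{-\eta t}|y_t|\le|B^\top w|+y_*/2$. Thus $y_*\le2|B^\top w|$, and

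$$
|w|^2\le y_*^2\sum_{t\ge1}e^{-2\eta t}\le(2/\eta)\,|B^\top w|^2 .\qquad∎
$$

### Proof of Theorem 4.1

Choose $a$ and $\eta$ so small that $q(a+\eta)<\lambda$. The column $g_s=e^{a(s-t)}(J^{-1})_{st}$ is supported on $s\ge t$ and satisfies $Ag=\mathbf e_t$. Moreover, $\mathbb E\|g\|_{t,\eta}^q\le C$. Hence (8) fails at $t$ with probability at most $Ce^{-q\eta t}$. Sum over $t\ge k$ and apply Lemmas A.1 and A.2. The assumptions are invariant under shifts of time, so the bound holds for every origin. ∎

### Proof of Theorem 3.1

A stationary sequence $K_t\ge1$ is *tempered* if $|t|^{-1}\log K_t\to0$ almost surely as $|t|\to\infty$. This holds whenever $\mathbb E\log K_0<\infty$. Products of tempered sequences are tempered, and so is $\sup_lK_le^{-\zeta|l-t|}$ for each $\zeta>0$.

We use the following form of the multiplicative ergodic theorem; see [11, Theorem 2.10] and, for the dichotomy, [2, Proposition 3.2] as stated in [8, Proposition 1].

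> Let $\mathcal L_t$, $t\in\mathbb Z$, be a stationary, ergodic, strongly measurable sequence of bounded operators on a separable Banach space, with $\mathbb E\log^+\|\mathcal L_0\|<\infty$. Let $\kappa^*$ be the exponential growth rate of the measure of noncompactness of $\mathcal L_n\cdots\mathcal L_1$. Only finitely many Lyapunov exponents exceed any given number larger than $\kappa^*$.
>
> If $\kappa^*<0$ and zero is not an exponent, there are projections $\Pi_t$ with $\mathcal L_t\Pi_{t-1}=\Pi_t\mathcal L_t$ such that $\mathcal L_t:\ker\Pi_{t-1}\to\ker\Pi_t$ is invertible. Moreover, for some $\lambda>0$, some tempered $K_t$ and all $n\ge0$,
> $$\|\mathcal L_{t+n}\cdots\mathcal L_{t+1}\Pi_t\|+\|(\mathcal L_t\cdots\mathcal L_{t-n+1})^{-1}(I-\Pi_t)\|\le K_te^{-\lambda n}.$$

The cited statements suppose that the top exponent exceeds $\kappa^*$. The remaining case follows by adjoining a one-dimensional direct summand on which $\mathcal L_t$ is multiplication by $2$.

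**Lemma A.3.** *Let a stationary model satisfy (A2) and (A3). There are $a\in(0,\gamma/4)$, $0<\kappa\le\min(a,\mu/6)$ and a tempered sequence $K_t$ with the following property. Almost surely, for all $t\in\mathbb Z$ and $\ell\ge0$, there is a column $g$ supported in $[t-\ell,t+\ell]$ such that*

$$
\|g\|_{t,\kappa}\le K_t,\qquad\|Ag-\mathbf e_t\|_{t,\kappa}\le K_te^{-\kappa\ell/2}.
$$

*Proof.* On $\ell^2(\mathbb N_0,\mathbb R^p)$, define

$$
(\mathcal L_tx)_0=-e^aJ_{tt}^{-1}\sum_{j\ge1}J_{t,t-j}\,e^{\mu(j-1)}x_{j-1},\qquad(\mathcal L_tx)_j=e^{a-\mu}x_{j-1}\quad(j\ge1).
$$

By (A2) and (A3), $\mathbb E\log^+\|\mathcal L_0\|<\infty$. A product of $n$ such operators is the sum of a finite-rank operator and an operator of norm $e^{(a-\mu)n}$. Thus $\kappa^*\le a-\mu<-\gamma/4$. Changing $a$ merely translates the exponents. We may therefore choose $a\in(0,\gamma/4)$ so that zero is not an exponent.

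Fix $t$ and let $y=(J_{tt}^{-1},0,0,\ldots)$; the operators act on each of its $p$ columns. Define

$$
x^{(s)}=\begin{cases}\mathcal L_s\cdots\mathcal L_{t+1}\Pi_ty,&s\ge t,\\ -(\mathcal L_t\cdots\mathcal L_{s+1})^{-1}(I-\Pi_t)y,&s<t.\end{cases}
$$

Then $x^{(s)}-\mathcal L_sx^{(s-1)}$ equals $y$ for $s=t$ and vanishes otherwise. Put $\hat g_s=x^{(s)}_0$. The coordinates $j\ge1$ of this recursion give $x_j^{(s)}=e^{(a-\mu)j}\hat g_{s-j}$. The coordinate $j=0$ then reads $A\hat g=\mathbf e_t$. With $\kappa=\min(a,\mu/6,\lambda/3)$, the dichotomy and (A3) show that $\|\hat g\|_{t,2\kappa}\le K_t'$ for a tempered sequence $K_t'$.

Let $g$ be the restriction of $\hat g$ to $[t-\ell,t+\ell]$. The variables $\Gamma_l=1+\sum_{j\ge0}e^{\mu j}|A_{l,l-j}|$ are stationary and integrable, because $\mu+a<\gamma$. Hence $\Gamma_t'=\sup_l\Gamma_le^{-\kappa|l-t|/2}$ is tempered. Since $|A_{ls}|\le\Gamma_t'e^{\kappa|l-t|/2}e^{-\mu(l-s)}$, we get

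$$
\|A(g-\hat g)\|_{t,\kappa}\le C\Gamma_t'\|g-\hat g\|_{t,3\kappa/2}\le C\Gamma_t'K_t'e^{-\kappa\ell/2}.
$$

Take $K_t=C\Gamma_t'K_t'$. ∎

To finish the proof of the theorem, set $\eta=\kappa/4$ and apply Lemma A.3 with $\ell=\lfloor t/2\rfloor$. By temperedness, (8) holds almost surely for all sufficiently large $t$. Lemma A.2 gives $\sup_n\mathbb P\{\sigma(B_{k,n})<c_0\}\to0$ as $k\to\infty$, and Lemma A.1 gives $\beta(k)\to0$. ∎

## Appendix B

This Appendix contains the proofs of Theorem 4.2 and Corollary 5.1. The induction adapts multiscale analysis for random Schrödinger operators. Its use of Cartan's lemma and of a resampled good configuration follows Bourgain [3] and Krüger [16]. Starting from a failure probability that is only a small constant is in the spirit of [10]. To make such a start possible here, we need a dimension-free sublevel estimate and a logarithmic determinant bound that is linear in the block length.

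### Auxiliary results

The next lemma is a variant of the estimates in [4, 21], and is proved by the same localization method.

**Lemma B.1.** *Let $\pi$ be a probability measure on $\mathbb R^m$ with a continuous density $\varphi$ such that $\varphi(x)e^{|x|^2/2}$ is log-concave. Let $M\ge1$ and $\tau\ge2$, and let $\mathcal G,\mathcal B$ be Borel sets with $\pi(\mathcal G)\ge1/2$. Suppose that for each $x^\circ\in\mathcal G$ there is a holomorphic function $F$ on $\{z\in\mathbb C^m:|\operatorname{Im}z|<\omega\}$ with*

$$
F(x^\circ)=1,\qquad|F|\le e^M,\qquad|F|\le e^{-\tau M}\ \text{ on }\mathcal B .
$$

*Then $\pi(\mathcal B)\le C\exp\{-c(\log\tau)^2\}$, where $c$ and $C$ depend only on $\omega$.*

*Proof.* We may assume that $\tau$ is large. By Cauchy's inequality, the functions $F$ are uniformly Lipschitz on $\mathbb R^m$. Passing to small neighborhoods, we may thus take $\mathcal G$ and $\mathcal B$ open, with $|F(x^\circ)|\ge1/2$ and $|F|\le2e^{-\tau M}$ on $\mathcal B$. In particular, the two sets are disjoint.

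We use the localization lemma [18, Lemma 2.5]. It states that two lower semicontinuous integrable functions with positive integrals over $\mathbb R^m$ also have positive integrals over a common segment, weighted by the $(m-1)$st power of a nonnegative affine function. Let $0<d<\pi(\mathcal B)$, and apply it to $(1_{\mathcal G}-\frac13)\varphi$ and $(1_{\mathcal B}-d)\varphi$. We obtain a probability measure $\nu$ on a nondegenerate segment with

$$
\nu(\mathcal G)>1/3,\qquad\nu(\mathcal B)>d.
$$

In arc length, its density is $e^{-x^2/2}$ times a log-concave function.

Place the origin at the mean of $\nu$, and let $s$ be its standard deviation. Log-concavity implies that the density is at most $1/s$ and that $\nu(|x|>r)\le e^{1-r/s}$; see [19, Section 5]. Strong log-concavity implies $s\le1$ and $\nu(|x|>r)\le2e^{-r^2/2}$. Put $r=\min\{s(\log\tau)^2,c_1\log\tau\}$, with $c_1$ chosen below. Then

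$$
\nu(|x|>r)\le Ce^{-c(\log\tau)^2}.\tag{9}
$$

By Chebyshev's inequality, there is $x^\circ\in\mathcal G\cap[-2s,2s]\subset[-r,r]$. Let $\phi$ be the restriction of the corresponding function $e^{-M}F$ to the complexified line. Then $|\phi|\le1$, $|\phi(x^\circ)|\ge e^{-2M}$, and $|\phi|\le e^{-\tau M}$ on $\mathcal B$.

Put $R=\min(r,\omega/8)$, so that $\phi$ is holomorphic on every closed disc of radius $2eR$ with real center. Cartan's minimum modulus theorem [17, Lecture 11] gives the following, for real $y$ and $0<\zeta<1$: if $|\phi(y)|\ge e^{-h}$, then

$$
\log|\phi|\ge-Ch\log(e/\zeta)\quad\text{on }[y-R,y+R],\text{ outside a set of length at most }\zeta R.\tag{10}
$$

With $\zeta=1/4$, this produces points on both sides of $y$, at distance between $R/2$ and $R$, where $|\phi|\ge e^{-Ch}$. Starting from $x^\circ$, we cover $[-r,r]$ by $n\le7r/R\le C(1+r)$ intervals of radius $R$ whose centers satisfy $\log|\phi|\ge-C^nM$. If $c_1$ is small enough, then $C^n\le C'\tau^{1/2}$.

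Apply (10) on these intervals with $\zeta=\exp(-\tau^{1/4})$. Outside a set of length $7\zeta r$, we have $\log|\phi|\ge-C\tau^{3/4}M>-\tau M$ on $[-r,r]$. Therefore

$$
\nu(\mathcal B\cap[-r,r])\le7\zeta r/s\le7(\log\tau)^2\exp(-\tau^{1/4}).
$$

Together with (9), this gives the required bound on $d$. ∎

### Proof of Theorem 4.2

**Notation.** Cauchy's inequalities show that (A2) holds uniformly on bounded subsets of $\mathcal A$. Nondegeneracy implies (A3). Take $a$ and $\kappa$ from Lemma A.3 for the stationary model $G$, and put $\eta=\kappa/4$.

We first restrict $\delta$ so that $\|G_t\|_{\mathcal A}$ is bounded and $|\det\partial_0G_t|$ is bounded away from zero. The constants in Lemma B.2 below are then uniform over all admissible sequences $(G_t)$.

Regard $A=A(z)$ as a function of the innovation sequence. For sequences with all imaginary parts in $(-\omega,\omega)$, it is holomorphic in any finite set of coordinates, and

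$$
|A_{ts}(z)|\le Ce^{-\mu(t-s)},\qquad|A_{ts}(z)-A_{ts}(z')|\le Ce^{-\mu\max(t-s,\,j)}\tag{11}
$$

whenever $z$ and $z'$ agree at the times $t-j+1,\ldots,t$.

For a block matrix $X$ and $\rho\in[\kappa/2,\kappa]$, put

$$
\|X\|_\rho=\sup_t\sum_se^{\rho|s-t|}|X_{st}| .
$$

This norm is submultiplicative, and $\|Xg\|_{t,\rho}\le\|X\|_\rho\|g\|_{t,\rho}$. The operator norm satisfies $|X|\le C\|X\|_\rho$, and $\|A\|_\rho\le C$ by (11). We write $P_W$ for the coordinate projection onto a set of times $W$.

Call the time $t$ *$(\ell,\rho)$-good* for a real sequence $x$ if there is a column $g$, supported in $[t-\ell,t+\ell]$, with

$$
\|g\|_{t,\rho}<e^{\eta\ell},\qquad\sup_{x'}\|A(x')g-\mathbf e_t\|_{t,\rho}<\tfrac12 .
$$

The supremum runs over real $x'$ that agree with $x$ on $[t-2\ell,t+2\ell]$. Goodness thus depends only on the innovations in that interval. It is a measurable property, since $g$ may be taken rational.

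For such $x'$, (11) gives

$$
\|(A(x')-A(x))g\|_{t,\rho}\le Ce^{-(\mu-\rho)\ell}\|g\|_{t,\rho}.
$$

Consequently, for large $\ell$, it suffices for goodness to find $g$ supported in $[t-\ell,t+\ell]$ with

$$
\|g\|_{t,\rho}<e^{\eta\ell},\qquad\|A(x)g-\mathbf e_t\|_{t,\rho}\le\tfrac14 .\tag{12}
$$

Let $q(\ell,\rho)$ be the supremum, over all blocks of $\ell$ consecutive times, of the probability that some time in the block is not $(\ell,\rho)$-good.

**Lemma B.2.** *There are constants $\ell_*,N_*,c_2,C_2$ with the following property. Let $\ell\ge\ell_*$ and $N\ge N_*$ be integers, and let both $\rho$ and $\rho'=\rho-N^{-1/3}$ lie in $[\kappa/2,\kappa]$. If $q(\ell,\rho)\le1/26$, then*

$$
q(N\ell,\rho')\le C_2N^2q(\ell,\rho)^2+C_2e^{-2c_2(\log N)^2}.
$$

We complete the proof of the theorem before proving the lemma.

**The first scale.** Fix a large $N_0$, and put

$$
N_{j+1}=\lfloor N_j^{4/3}\rfloor,\qquad\rho_0=\kappa,\qquad\rho_{j+1}=\rho_j-N_j^{-1/3}.
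$$

For large $N_0$, all $\rho_j$ exceed $\kappa/2$.

In Lemma A.3, temperedness gives $\max_{1\le t\le\ell}\log K_t=o(\ell)$ almost surely. We can therefore choose $\ell_0\ge\ell_*$ so large that, in the stationary model, the following event has probability at least $1-e^{-c_2(\log N_0)^2}$: every time in a given block of length $\ell_0$ satisfies (12) with $\ell=\ell_0$, $\rho=\kappa$ and $1/8$ in place of $1/4$.

Replacing $G$ by $G_t$ changes $A$ by at most $C\delta$ in the norm $\|\cdot\|_\kappa$. Choose $\delta$ so that $C\delta e^{\eta\ell_0}\le1/8$. Then $q(\ell_0,\rho_0)\le e^{-c_2(\log N_0)^2}$ for the time-varying model.

**Iteration.** Put $\ell_{j+1}=N_j\ell_j$. Since $(4/3)^2<2$ and $N_0$ is large, Lemma B.2 gives by induction

$$
q(\ell_j,\rho_j)\le e^{-c_2(\log N_j)^2}\qquad\text{for all }j .
$$

Also $N_{j+1}\ge N_j^{5/4}$, so $\ell_{j+1}\le\ell_0N_j^5$.

Given $t\ge2\ell_0$, choose $j$ with $2\ell_j\le t<2\ell_{j+1}$. Then $N_j\ge\{t/(2\ell_0)\}^{1/5}$. If $t$ is $(\ell_j,\rho_j)$-good, it satisfies (8). Hence (8) fails at $t$ with probability at most $Ce^{-c(\log t)^2}$. Summing over $t\ge k$ and applying Lemmas A.1 and A.2 proves (2), uniformly in the origin of time. ∎

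### Proof of Lemma B.2

Put $L=N\ell$ and $q=q(\ell,\rho)$. Fix a block of length $L$, and let $\Lambda$ be its union with the two adjacent blocks of length $L$. Partition $\mathbb Z$ into consecutive blocks $I_i$ of length $\ell$ so that $\Lambda=I_1\cup\cdots\cup I_{3N}$.

**Step 1: confining the bad times.** For $1\le i\le3N$, let $E_i$ be the event that $I_i$ contains a time that is not $(\ell,\rho)$-good. It depends only on the innovations in $I_{i-2},\ldots,I_{i+2}$. Call $i$ *suspect* if the conditional probability of $E_i$, given the innovations in some subfamily of these five blocks, exceeds $1/26$.

By Markov's inequality, $i$ is suspect with probability at most $32\cdot26\,q$. These events are independent for indices at distance at least five. Outside an event of probability $CN^2q^2$, all suspect indices therefore lie in $\{i_0,\ldots,i_0+4\}$ for some $1\le i_0\le3N$.

In that case, put $W=I_{i_0-2}\cup\cdots\cup I_{i_0+6}$ and consider conditional probabilities given the innovations outside $W$. For $i_0\le i\le i_0+4$, the event $E_i$ depends only on $W$, so its conditional probability is at most $q\le1/26$. Any other index is not suspect. Its conditional probability is therefore also at most $1/26$, and it is zero if none of the five blocks meets $W$. At most $13$ indices have a block meeting $W$. Hence

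$$
\mathbb P\bigl(\text{all times in }\Lambda\text{ are }(\ell,\rho)\text{-good}\bigm|\varepsilon_s,\ s\notin W\bigr)\ge\tfrac12 .\tag{13}
$$

Now fix one of the $3N$ possible sets $W$, and fix innovations outside $W$ for which (13) holds. We do not condition on anything else. Let $\mathcal G$ be the set of values of $(\varepsilon_s)_{s\in W}$ for which the event in (13) occurs. Let $\mathcal B$ be the set of values for which some time in the middle block of length $L$ is not $(L,\rho')$-good. It suffices to show that $\mathcal B$ has probability at most $Ce^{-c(\log N)^2}$, since the factor $3N$ can be absorbed in the constants.

**Step 2: a determinant of size $e^{O(\ell)}$.** Fix $x^\circ\in\mathcal G$. Let $Q$ be the matrix whose columns, indexed by $t\in\Lambda$, certify goodness for $x^\circ$. Then $S=P_\Lambda A(x^\circ)Q$ satisfies $\|S-I\|_\rho\le1/2$. Put $Z=QS^{-1}$. We have

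$$
\|S^{-1}\|_\rho\le2,\qquad\|Z\|_\rho\le2e^{\eta\ell},\qquad\|A(x^\circ)Q\|_\rho\le3/2 .
$$

For complex values $z$ of the innovations in $W$ with $|\operatorname{Im}z|<\omega$, define

$$
\Delta(z)=A(z)-A(x^\circ),\qquad D(z)=P_\Lambda\Delta(z)Z,\qquad F(z)=\det(I+D(z)).
$$

Then $P_\Lambda A(z)Z=I+D(z)$, the function $F$ is holomorphic, and $F(x^\circ)=1$. The block $\Delta_{ls}$ vanishes unless $l\ge\max(s,\min W)$, and by (11),

$$
|\Delta_{ls}|\le Ce^{-\mu\max(l-s,\ l-\max W)}.\tag{14}
$$

For a matrix $X$ with singular values $s_j(X)$, let $\Phi(X)=\sum_j\log(1+s_j(X))$. This is at most the trace norm of $X$. The standard singular value inequalities give

$$
\Phi(X+X')\le2\Phi(X)+2\Phi(X'),\qquad\Phi(UXV)\le\max(1,|U||V|)\,\Phi(X).
$$

Let $W_i$ be the set of times within distance $i\ell$ of $W$. By (14), the entries of $\Delta(I-P_{W_1})$ have absolute sum at most $Ce^{-\mu\ell}$. Since $|Z|\le Ce^{\eta\ell}$,

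$$
\Phi\bigl(P_\Lambda\Delta(I-P_{W_1})Z\bigr)\le C.
$$

For the remaining part of $D$, let $\hat A$ be the square submatrix of $A(x^\circ)$ indexed by $W_3$. The columns of $Q$ have range $\ell$, so

$$
P_{W_1}Q=P_{W_1}QP_{W_2},\qquad QP_{W_2}=P_{W_3}QP_{W_2}=\hat A^{-1}P_{W_3}A(x^\circ)QP_{W_2}.
$$

The matrices $\Delta$, $A(x^\circ)Q$ and $S^{-1}$ have bounded operator norms. It follows that

$$
\Phi(P_\Lambda\Delta P_{W_1}Z)\le C\Phi(\hat A^{-1})=C\bigl\{\Phi(\hat A)-\log|\det\hat A|\bigr\}\le C\ell .
$$

The last inequality holds because $\hat A$ has $15\ell$ block rows, has bounded norm, and is block triangular with diagonal determinants bounded away from zero.

We conclude that $\Phi(D(z))\le M:=C\ell$. Since $s_j(I+D)\le1+s_j(D)$, this implies

$$
|F(z)|\le e^M,\qquad|(I+D(z))^{-1}|\le e^M/|F(z)|.\tag{15}
$$

**Step 3: goodness on the next scale.** Let $x$ be real with $|F(x)|>e^{-\sqrt NM}$. We show that $x\notin\mathcal B$.

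Fix a time $o\in W$. Where $\Delta_{ls}\ne0$, we have

$$
|l-o|+|s-o|\le3\max(l-s,\,l-\max W)+C\ell.
$$

Since $2\rho\le\mu/3$, (14) gives $|\Delta_{ls}|\le e^{C\ell}e^{-2\rho|l-o|-2\rho|s-o|}$. Multiplying by $Z$, we get

$$
|D_{lt}|\le e^{C\ell}e^{-2\rho|l-o|-\rho|t-o|}.\tag{16}
$$

By (15), the matrix $D(I+D)^{-1}D$ satisfies the same bound with $e^{C\sqrt N\ell}$ in place of $e^{C\ell}$. A matrix obeying (16) has $\|\cdot\|_\rho$-norm at most a constant times the prefactor. The identity $(I+D)^{-1}=I-D+D(I+D)^{-1}D$ therefore yields

$$
\|Z(I+D)^{-1}\|_\rho\le e^{C\sqrt N\ell}=e^{CL/\sqrt N}.
$$

Let $t$ lie in the middle block, and let $\hat g$ be column $t$ of $Z(I+D)^{-1}$. Then $P_\Lambda A(x)\hat g=\mathbf e_t$. If $g$ is the restriction of $\hat g$ to $[t-L,t+L]\subset\Lambda$, then

$$
A(x)g-\mathbf e_t=(I-P_\Lambda)A(x)\hat g-A(x)(\hat g-g).
$$

Both $(I-P_\Lambda)A(x)\hat g$ and $\hat g-g$ vanish on $[t-L,t+L]$. For large $N$, it follows that

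$$
\|A(x)g-\mathbf e_t\|_{t,\rho'}\le C\exp\{CLN^{-1/2}-LN^{-1/3}\}\le\tfrac14,\qquad\|g\|_{t,\rho'}<e^{\eta L}.
$$

By (12), $t$ is $(L,\rho')$-good.

We have shown that $|F|\le e^{-\sqrt NM}$ on $\mathcal B$. By (A1′), Lemma B.1 applies to the law of $(\varepsilon_s)_{s\in W}$ with $\tau=\sqrt N$. It gives the bound required in Step 1. ∎

### Proof of Corollary 5.1

The process $Y_t(u)=G(u,\xi_t)$ is strictly stationary. It has a density, because $x_0\mapsto G(u,x)$ is a local diffeomorphism and $\varepsilon_t$ has a density. Moreover,

$$
|Y_{t,T}-Y_t(u)|\le C\,|t/T-u|\sum_{n\ge0}e^{-\gamma n}(1+|\varepsilon_{t-n}|),
$$

and the sum has finite mean. This proves local stationarity.

Theorem 4.2 assigns to each $G(u,\cdot)$ a neighborhood in $\mathcal A$. The preimages of finitely many of these neighborhoods cover $[0,1]$. Take $\delta$ smaller than a Lebesgue number of this cover. On a window of length at most $\delta T$, all maps $G(t/T,\cdot)$ then lie in one of the neighborhoods. Extend them outside the window by its center and apply Theorem 4.2. ∎

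## Appendix C

This Appendix contains the two counterexamples.

### Proof of Theorem 3.2

**Construction.** Write $\varepsilon_t=(\zeta_t,Z_t)$ with independent standard normal components. Choose disjoint bounded open intervals $I_1,I_2,I_3$ and a smooth function $\theta\ge1/2$, constant outside a compact set, such that $\theta=1/2$ on the three intervals and $\mathbb E\log\theta(\zeta_0)\ge9$.

Let $3\le\ell_1<\ell_2<\cdots$. Say that a *$j$-word* ends at $t$ if $\zeta_{t-\ell_j+1}\in I_1$, $\zeta_t\in I_3$, and all variables in between lie in $I_2$. Distinct words never overlap. Let $q_j$ be the probability that a $j$-word ends at a given time, and put

$$
n_j=\lfloor2^{-j}/(100q_j)\rfloor .
$$

As $q_j$ is exponentially small in $\ell_j$, we can arrange that $n_j\ge10(n_{j-1}+\ell_j)$, with $n_0=0$, and that $r_{\lfloor n_j/4\rfloor}\le4^{-j}$.

Let $\pi_{j,t}\in[0,1]$ be a product of smooth cutoffs of $\zeta_{t-\ell_j+1},\ldots,\zeta_t$ that vanishes unless a $j$-word ends at $t$. With transition layers of width $c/\ell_j$, we have $\mathbb P(\pi_{j,t}=1)\ge q_j/2$, and the first two derivatives are $O(\ell_j^2)$. Define $Y_t=(\zeta_t,V_t)$, where

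$$
V_t=Z_t-\theta(\zeta_t)Z_{t-1}+\sum_j\pi_{j,t}\bigl\{2^{-\ell_j}(1-4^{-n_j})Z_{t-\ell_j}+2^{-n_j}\zeta_{t-n_j}\bigr\}.
$$

Conditions (A1) and (A2) hold. The matrix $\partial_0G$ is triangular with unit diagonal and square integrable entries, so (A3) holds as well.

If a $j$-word ends at $t$, telescoping gives

$$
\sum_{l<\ell_j}2^{-l}V_{t-l}=Z_t-2^{-\ell_j}\{1-\pi_{j,t}(1-4^{-n_j})\}Z_{t-\ell_j}+\pi_{j,t}2^{-n_j}\zeta_{t-n_j}.\tag{17}
$$

Call the coefficient of $-Z_{t-\ell_j}$ the *gain* of the word. It is at least $4^{-n_j}$ times the product of $\theta(\zeta_s)$ over the word. If no word ends at $s$, then $V_s=Z_s-\theta(\zeta_s)Z_{s-1}$, and we assign this single step the gain $\theta(\zeta_s)$.

**Lower bound.** Fix a large $j$, put $n=n_j$, and let $n/2<t\le n$. Split $(t,t+n]$ into the words it contains and single steps. Let $E_t$ be the event that:

- $\pi_{j,t}=1$;
- the interval $(t,t+n]$ contains no $i$-word with $i\ge j$;
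- the product of the gains over $(t,t+n]$ is at least $4^n$.

The last two requirements are independent of the first. The second fails with probability at most $n\sum_{i\ge j}q_i\le1/100$. For the third, $\sum_{t<s\le t+n}\log\theta(\zeta_s)\ge8n$ with probability tending to one, while the sum of $n_i$ over all words in the interval has mean at most $n/100$. Hence $\mathbb P(E_t)\ge q_j/4$.

On $E_t$, solve backward from time $t+n$. This expresses $Z_t$ through $(Y_s)_{s\ge n/4}$ with error at most $4^{-n}|Z_{t+n}|$. Equation (17) then yields a function $\hat\zeta_t$ of $(Y_s)_{s\ge n/4}$ such that

$$
|\hat\zeta_t-\zeta_{t-n}|\le2^{-n}(|Z_{t+n}|+|Z_{t-\ell_j}|).
$$

Note that $E_t$ is also determined by $(Y_s)_{s\ge n/4}$, and that $t-n\le0$.

Let $E$ be the event that, for some $t\in(n/2,n]$, both $E_t$ and $|\hat\zeta_t-\zeta_{t-n}|\le2^{-n/2}$ occur. Since $\mathbb P(E_t\cap E_{t'})\le q_j^2$ for $t\ne t'$, Bonferroni's inequality gives

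$$
\mathbb P(E)\ge nq_j/10-(nq_j)^2\ge c\,2^{-j}.
$$

If $(Y_s)_{s\le0}$ and $(Y_s)_{s\ge n/4}$ were independent, $E$ would have probability at most $n2^{-n/2}$. Therefore $\beta(\lfloor n_j/4\rfloor)\ge c\,2^{-j}$ for large $j$. Since $r_{\lfloor n_j/4\rfloor}\le4^{-j}$, the theorem follows. ∎

### Proof of Theorem 5.2

Let $\theta(u)=100(u-\frac12)_+$ and $\psi(u)=\min\{(u-\frac38)_+,(\frac12-u)_+\}$, and put

$$
Y_{t,T}=\varepsilon_t+\theta(t/T)\varepsilon_{t-1}+\psi(t/T)\sum_{i\ge2}2^{-i!}\varepsilon_{t-i!}.
$$

The assumptions of Corollary 5.1 hold with $\gamma=\log2$. Take $n=j!$ with $j$ large, $t_*=4n/3$ and $T=2t_*+1$. Then $Y_{t,T}=\varepsilon_t$ for $t\le n$. The $\psi$ term is present only for $n<t\le t_*$, and the $\theta$ term only for $t>t_*$.

For $n<t\le t_*$, write $R_t=\psi(t/T)\sum_{i\ge j}2^{-i!}\varepsilon_{t-i!}$. The remaining lags are at most $n/3$, and their coefficients sum to less than $1/2$. Forward substitution therefore gives

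$$
\varepsilon_{t_*}=U_1-\sum_{n<t\le t_*}c_tR_t,\qquad c_{t_*}=1,\quad\sum_t|c_t|\le2,
$$

where $U_1$ is a linear combination of the $Y_{t,T}$ with $2n/3\le t\le t_*$. Backward substitution gives

$$
\varepsilon_{t_*}=U_2\pm\varepsilon_T\Big/\prod_{t_*<t\le T}\theta(t/T),
$$

where $U_2$ is a linear combination of the $Y_{t,T}$ with $t>t_*$. With $N=t_*+1$, the product is at least $(25/N)^NN!\ge9^n$. Subtracting the two expressions, we obtain

$$
U_1-U_2=2^{-n}\sum_{n<t\le t_*}c_t\psi(t/T)\,Y_{t-n,T}+O_{L^2}(4^{-n}).
$$

The first term on the right is a function of $Y_{1,T},\ldots,Y_{n/3,T}$. Its standard deviation is at least $2^{-n}\psi(t_*/T)=2^{-n}/(2T)$. Its correlation with $U_1-U_2$ therefore tends to one as $j\to\infty$.

Both variables are centered and jointly normal. Considering their signs, we see that the strong mixing coefficient of the array at lag $n/3$ tends to $1/4$. ∎
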